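\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\ddb}{\tfrac{i}{2}\partial\bar\partial}

\begin{document}

\title[Radial curves and projective immersions]{A short proof of the radial obstruction to projective K\"ahler immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arezzo, Loi, Placini and Zedda proved that no positive multiple of a K\"ahler metric is projectively induced if, on some holomorphic curve, it has a radial potential which is analytic on the half-line and whose derivative is not meromorphic on $\C$. We derive this theorem from one Cauchy estimate, using neither Calabi's criterion nor Pringsheim's theorem. We also reprove its applications to the Taub--NUT, Candelas--de la Ossa, Stenzel, Hwang--Singer and Gibbons--Hawking metrics, with no analysis of branch points, and to invariant rational curves.
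\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the main results}

Let $(M,\omega)$ be a connected real-analytic K\"ahler manifold. We say that $\omega$ is \emph{projectively induced} if some non-empty open subset of $M$ has a holomorphic isometric immersion into $\CP^N$, $N\leq\infty$, with the Fubini--Study metric. This is the weakest form of the property, so excluding it excludes local immersions at every point.

The property depends on the scale, and one would like to decide it for all the metrics $c\omega$, $c>0$, together. The main theorem of Arezzo, Loi, Placini and Zedda \cite[Theorem~1.1]{ALPZ} gives an obstruction in which $c$ does not appear. We prove it in the following form.

\begin{theorem}\label{thm:main}
Let $\Phi\colon[0,\infty)\to\R$ be real analytic. Suppose that a holomorphic map $\gamma\colon\Omega\to M$, defined on a non-empty open set $\Omega\subseteq\C$, satisfies
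\[
\gamma^*\omega=\ddb\,\Phi(|z|^2).
\]
If $\Phi'$ is not the restriction of a meromorphic function on $\C$, then $c\omega$ is not projectively induced for any $c>0$.
\end{theorem}

The statement in \cite{ALPZ} is the case where $\gamma$ is an immersion and $0\in\Omega$. Its proof has three ingredients. Calabi's theorem on the global character of resolvability \cite{calabi} is needed to move an immersion to the point $\gamma(0)$. Calabi's criterion then shows that $e^{c\Phi}$ has non-negative Taylor coefficients, and Pringsheim's theorem makes $e^{c\Phi}$ entire. Huang \cite[Section~2]{Huang} uses the same three ingredients for a closely related obstruction.

We replace all three by one lemma, whose proof is a paragraph long. If $f$ is a holomorphic map into $\ell^2$, then
\[
\|\partial^\alpha f\|^2=\partial^\alpha\bar\partial^\alpha\|f\|^2,
\]
so $f$ extends to any ball on which $\|f\|^2$ extends analytically. Applied in $M$, this moves the immersion to the curve. Applied in $\C$, it makes the lift $f$ of the curve entire, and then $e^{c\Phi(x)}=\langle f(x),f(1)\rangle$ is entire too. The diastasis, the coefficient matrix and the signs of its entries play no role.

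The lemma is a case of Calabi's continuation principle \cite{calabi}, and we do not claim it as new; see \cite{HL} for an elementary proof of his extension theorem. The closest earlier argument is in \cite[Sections~2--3]{ALPZradial}, where Calabi's and Hartogs' extension theorems are used to show that a projectively induced radial scalar-flat metric in dimension at least two has a meromorphic moment map. Park \cite[Section~4]{Park} continues a Hilbert-valued map and pairs it with a fixed vector to exclude singularities of positive kernels. Our point is that the estimate above, on balls only, already gives all of Theorem~\ref{thm:main}.

The second result is \cite[Theorem~1.2]{ALPZ}. Its Ricci-flat cases support the conjecture of \cite{LSZ} that a projectively induced Ricci-flat metric is flat.

\begin{theorem}\label{thm:families}
Let $c>0$. Then $c\omega$ is not projectively induced when $\omega$ is
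\begin{enumerate}
\item[(i)] a Taub--NUT metric on $\C^2$ with parameter $m>0$;
\item[(ii)] a Candelas--de la Ossa metric on the resolved conifold;
\item[(iii)] a non-flat Stenzel metric on the complexification of a compact symmetric space of rank one;
\item[(iv)] the scalar-flat Hwang--Singer metric on $\mathcal O_{\CP^{n-1}}(-k)$, where $n\geq2$, $k\geq1$ and $(n,k)\neq(2,1)$;
\item[(v)] a scalar-flat Hwang--Singer metric on $\C^{n+1}$, $n\geq1$, with $\beta<0$;
\item[(vi)] a Gibbons--Hawking ALE metric with two or more centres, taken with any compatible complex structure.
\end{enumerate}
\end{theorem}

Cases (i) and (ii) are also proved in \cite{Huang}, and case (v) is due to Cristofori and Zedda \cite{CZ}. Partial results on (i), (iii) and (iv) are in \cite{LZZtaub}, \cite{Zedda} and \cite{LZZcalabi,CZ}, respectively, and (iv) is also covered by the classification in \cite{ALPZradial}.

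In \cite{ALPZ}, cases (i)--(v) are treated by continuing $\Phi'$ to a branch point, family by family. Here (i), (ii), (iv) and (v) have a common reason: the momentum profile has a pole. Case (iii) follows from the parity and periodicity of $\sinh$. In case (vi) we do not need to extend the curve across a centre, because Theorem~\ref{thm:main} allows $0\notin\Omega$.

Finally, Liouville's theorem gives \cite[Theorem~1.3]{ALPZ}.

\begin{theorem}\label{thm:sphere}
Let $\Sigma\simeq\CP^1$ be a holomorphic curve in $M$, and suppose that $\omega|_\Sigma$ is invariant under the action $z\mapsto e^{im\theta}z$, $m\in\Z\setminus\{0\}$, in an affine coordinate $z$. If some $c\omega$, $c>0$, is projectively induced, then the moment map of the action is a rational function of $|z|^2$.
\end{theorem}

We do not treat the extension to indefinite targets in \cite[Section~7]{ALPZ}.

Section~\ref{sec:norms} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:profile} gives the criterion on momentum profiles, and Section~\ref{sec:applications} proves cases (i)--(v) of Theorem~\ref{thm:families}. Theorem~\ref{thm:sphere} is proved in Section~\ref{sec:sphere}, and case (vi) in Section~\ref{sec:GH}.

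\section{Squared norms and K\"ahler immersions}\label{sec:norms}

A potential of $\omega$ is a real function $\phi$ with $\omega=\ddb\phi$. A holomorphic isometric immersion of $c\omega$ into $\CP^N$ lifts locally to a holomorphic map $h$ into $\ell^2\setminus\{0\}$ such that
\begin{equation}\label{eq:lift}
c\omega=\ddb\log\|h\|^2 .
\end{equation}
The inner product of $\ell^2$ is linear in the first variable. We write $B(p,r)$ for the open ball in $\C^n$.

\begin{lemma}\label{lem:ball}
Let $K$ be real analytic on $B=B(p,R)$, $R\leq\infty$. If $K=\|f\|^2$ near $p$ for a holomorphic map $f$ into $\ell^2$, then $f$ extends holomorphically to $B$, and $K=\|f\|^2$ on $B$.
\end{lemma}

\begin{proof}
Let $B'\subseteq B$ be the largest ball centred at $p$ to which $f$ extends. By analyticity, $K=\|f\|^2$ on $B'$. Suppose that $B'\neq B$. Then $\overline{B'}$ is a compact subset of $B$, so Cauchy's estimates for $K$ give $C,\delta>0$ with
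\[
\|\partial^\alpha f(q)\|^2=\partial^\alpha\bar\partial^\alpha K(q)\leq\bigl(C\,\alpha!\,\delta^{-|\alpha|}\bigr)^2
\qquad\text{for all $q\in B'$ and all $\alpha$.}
\]
Hence the Taylor series of $f$ at any $q\in B'$ converges on $B(q,\delta)$, and its sum equals $f$ on the convex set $B(q,\delta)\cap B'$. If two of these balls meet, their intersection is convex and contains the midpoint of the centres, which lies in $B'$. The sums therefore agree on overlaps and extend $f$ to a larger ball, a contradiction.
\end{proof}

\begin{proposition}\label{prop:entire}
Let $\phi\colon\C\to\R$ be real analytic, and let $\gamma\colon\Omega\to M$ be holomorphic with $\gamma^*\omega=\ddb\phi$ on a non-empty open set $\Omega\subseteq\C$. If $c\omega$ is projectively induced, then $e^{c\phi}=\|f\|^2$ for an entire map $f\colon\C\to\ell^2$.
\end{proposition}

\begin{proof}
Let $U\subseteq M$ be the non-empty open set of points near which \eqref{eq:lift} holds for some $h$. If $\chi$ is a potential of $\omega$ near such a point, then $c\chi-\log\|h\|^2$ is pluriharmonic. It is thus locally $2\operatorname{Re}u$ with $u$ holomorphic, and $e^{c\chi}=\|e^uh\|^2$.

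Given $q\in\overline U$, take a coordinate ball $B(q,3r)$ with a real-analytic potential $\chi$, and a point $p\in U\cap B(q,r)$. Lemma~\ref{lem:ball}, applied to $e^{c\chi}$ on $B(p,2r)\ni q$, gives $q\in U$. Hence $U=M$.

Now pull \eqref{eq:lift} back by $\gamma$. As before, $e^{c\phi}=\|e^u\,h\circ\gamma\|^2$ near a point of $\Omega$, for some holomorphic $u$. Apply Lemma~\ref{lem:ball} with $B=\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $c\omega$ is projectively induced. Proposition~\ref{prop:entire} gives an entire map $f$ with $e^{c\Phi(|z|^2)}=\|f(z)\|^2$. Near $z=w=1$, the functions $e^{c\Phi(z\bar w)}$ and $\langle f(z),f(w)\rangle$ are holomorphic in $(z,\bar w)$ and agree for $w=z$, so they coincide. Setting $w=1$, we get
\begin{equation}\label{eq:pairing}
e^{c\Phi(x)}=F(x):=\langle f(x),f(1)\rangle
\end{equation}
near $x=1$, and hence on $[0,\infty)$. Since $F$ is entire, $F'/(cF)$ is a meromorphic function on $\C$ which extends $\Phi'$.
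\end{proof}

\section{Momentum profiles and K\"ahler immersions}\label{sec:profile}

For a potential $\Phi(|z|^2)$, put $x=|z|^2$, $\theta=\arg z$ and $y=x\Phi'(x)$. Then
\begin{equation}\label{eq:moment}
\ddb\,\Phi(|z|^2)=\tfrac i2\,y'(x)\,dz\wedge d\bar z=\tfrac12\,dy\wedge d\theta,
\end{equation}
so $y$ is the moment map of the rotations, up to a factor. The \emph{momentum profile} is the function $\varphi$ defined by $xy'=\varphi(y)$. The next criterion has a counterpart in statistics, where meromorphy of the mean of an exponential family restricts its variance function \cite{BBE}.

\begin{proposition}\label{prop:profile}
Let $\varphi$ be a real rational function which vanishes at $y_0\in\R$, has no pole on $[y_0,\infty)$, and is $O(y)$ at infinity. Suppose that a holomorphic immersion of a disc in $\C\setminus\{0\}$ into $M$ has a potential $\Phi(|z|^2)$ with $y>y_0$ and $xy'=\varphi(y)$. If $\varphi$ has a pole in $\C$, then $c\omega$ is not projectively induced for any $c>0$.
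\end{proposition}

\begin{proof}
Put $\Psi(t)=\Phi(e^t)$. Then $Y=\Psi'$ solves $Y'=\varphi(Y)$. This solution cannot reach the equilibrium $y_0$, and it cannot blow up because $\varphi=O(y)$. Hence $Y$ and $\Psi$ extend analytically to $\R$. In the coordinate $\zeta=\log z$ the potential is $\Psi(\zeta+\bar\zeta)$. If $c\omega$ is projectively induced, Proposition~\ref{prop:entire} and polarization give $e^{c\Psi(t)}=\langle f(t),f(0)\rangle$ with $f$ entire. Thus $Y$ is meromorphic on $\C$.

Choose $t_1\in\R$ with $Y'(t_1)\neq0$, which is possible by \eqref{eq:moment}, and put $y_1=Y(t_1)$. Let $y_*$ be a pole of $\varphi$, and let $D$ be a simply connected domain containing $y_1$ and $y_*$ but no zero of $\varphi$. The function
\[
T(y)=t_1+\int_{y_1}^y\frac{dv}{\varphi(v)}
\]
is holomorphic on $D$ and inverts $Y$ near $y_1$. By the identity theorem, $Y(T(y))=y$ on all of $D$. So $T$ is injective, whereas $T'(y_*)=0$.
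\end{proof}

\section{Applications}\label{sec:applications}

We recall each metric in the normalization of \cite{ALPZ}, from which we take only the defining formulas. All of them are scalar-flat K\"ahler metrics, hence real analytic. In the first four subsections we compute a profile $\varphi$, and Proposition~\ref{prop:profile} applies to it by inspection.

\subsection{Taub--NUT metrics}
The potential is $u^2+v^2+m(u^4+v^4)$, where $|z_1|=e^{m(u^2-v^2)}u$ and $|z_2|=e^{m(v^2-u^2)}v$ \cite{LeBrun}. On the axis $z_2=0$ we have $x=u^2e^{2mu^2}$ and $\Phi=u^2+mu^4$. Therefore $y=u^2$ and
\[
\varphi(y)=\frac{y}{1+2my},\qquad y_0=0.
\]
The pole at $-1/(2m)$ proves (i).

\subsection{Candelas--de la Ossa metrics}
Let $a>0$. On $\mathcal O_{\CP^1}(-1)^{\oplus2}$, with base coordinate $\lambda$ and fibre coordinates $w\in\C^2$, the potential is $\Phi(x)+4a^2\log(1+|\lambda|^2)$. Here $x=(1+|\lambda|^2)|w|^2$, and $y=x\Phi'(x)$ is the positive root of $y^3+6a^2y^2=x^2$ \cite{CdlO}. On the line $\lambda=w_2=0$, logarithmic differentiation gives
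\[
\varphi(y)=\frac{2y(y+6a^2)}{3(y+4a^2)},\qquad y_0=0.
\]
The pole at $-4a^2$ proves (ii).

\subsection{Hwang--Singer metrics on line bundles}
Off the zero section, the metric lifts to $\C^n\setminus\{0\}$. Up to a homothety, it has there a potential $\Phi(|z|^2)$ with $y>1$ and profile
\[
\varphi(y)=y+\frac{k-n}{y^{n-2}}+\frac{n-k-1}{y^{n-1}},\qquad y_0=1
\]
\cite{HS}. We restrict it to a coordinate axis. The numbers $k-n$ and $n-k-1$ cannot both vanish, so $\varphi$ has a pole at $0$ if $n\geq3$. If $n=2$, it has one unless $k=1$. This proves (iv).

\subsection{Hwang--Singer metrics on $\C^{n+1}$}
For $(w,z)\in\C^n\times(\C\setminus\{0\})$, the potential is
\[
|w|^2+4G\Bigl(\tfrac12\log\bigl(|z|^2e^{-\beta|w|^2/2}\bigr)\Bigr),
\qquad G'>0,\quad G''=\frac{2G'}{(1-\beta G')^n}
\]
\cite{HS,CZ}. On the line $w=0$ we have $y=2G'$ and $xy'=G''$, so
\[
\varphi(y)=\frac{y}{(1-\beta y/2)^n},\qquad y_0=0.
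\]
The pole at $2/\beta<0$ proves (v).

\subsection{Stenzel metrics}
Let $X=G/K$ be a compact symmetric space of rank one and dimension $d$, with Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. The metric is flat for $d=1$, and the metric associated with $\R\mathrm P^d$ is locally that associated with $S^d$. So let $X$ be simply connected, with $d\geq2$ and maximal curvature $1$.

Each point of $G^\C/K^\C$ is $g\exp(i\xi)K^\C$ with $g\in G$ and $\xi\in\mathfrak p$, and $t=|\xi|$ depends only on the point. Stenzel's potential is $\rho(t)$, where $\rho'>0$ for $t>0$ and
\begin{equation}\label{eq:stenzel}
\rho'(t)^d=I(t):=C\int_0^t\sinh^pu\,\sinh^q(2u)\,du .
\end{equation}
Here $C>0$, and $p,q\geq0$ are integers with $p+q=d-1$; see \cite{Stenzel} and \cite[Example~2.4]{BD}. Since $I(t)/t^d$ is even, positive and analytic on $\R$, the function $\rho$ is even and analytic. Hence $\rho(t)=\Phi(\sinh^2t)$ with $\Phi$ real analytic on $[0,\infty)$.

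The space $X$ contains a totally geodesic unit $2$-sphere, inside a projective line if $X$ is a projective space. Its inclusion is equivariant for a homomorphism $SU(2)\to G$. It therefore complexifies to a holomorphic map, preserving $t$, from the quadric $Z_0^2+Z_1^2+Z_2^2=1$ to $G^\C/K^\C$. On the quadric $\cosh2t=|Z|^2$, so $\sinh^2t=|z|^2$ on the line $Z=(1,z,iz)$. This line has potential $\Phi(|z|^2)$.

Suppose that $\Phi'$ is meromorphic on $\C$. Then
\[
\rho'(t)=\sinh(2t)\,\Phi'(\sinh^2t)
\]
is meromorphic on $\C$, odd and $i\pi$-periodic. Its value at $i\pi/2$ is thus $0$ or $\infty$. But \eqref{eq:stenzel} now holds on $\C$, and
\[
I(i\pi/2)=C\,i^d\int_0^{\pi/2}\sin^pu\,\sin^q(2u)\,du
\]
is finite and non-zero. So $\Phi'$ is not meromorphic on $\C$, and Theorem~\ref{thm:main} proves (iii).

\section{Moment maps of invariant rational curves}\label{sec:sphere}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
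Write $\omega|_\Sigma=\frac i2g(|z|^2)\,dz\wedge d\bar z$, with $g$ real analytic on $[0,\infty)$. Put $y(x)=\int_0^xg$ and $\Phi(x)=\int_0^xy(v)\,dv/v$. By \eqref{eq:moment}, $\Phi(|z|^2)$ is a potential on $\C$, and the moment map is an affine function of $y$. Since $\Sigma$ has finite area, $y$ is bounded, so $e^{c\Phi(|z|^2)}=\|f(z)\|^2$ has polynomial growth. By Liouville's theorem, the entire function $F$ in \eqref{eq:pairing} is a polynomial. Hence $y=xF'/(cF)$ is rational.
\end{proof}

\section{Gibbons--Hawking metrics}\label{sec:GH}

Let $a_0,\dots,a_k\in\R^3$ be distinct, $k\geq1$, and let $V(q)=\frac12\sum_j|q-a_j|^{-1}$. Over the complement of the centres, the Gibbons--Hawking space is a circle bundle with connection form $\eta$ and metric $Vg_{\R^3}+V^{-1}\eta^2$ \cite{GH}. The compatible complex structures $I_u$ are indexed by unit vectors $u\in\R^3$, and $I_u$ sends the horizontal lift of $u$ to a vertical vector (see \cite{LO}). The bundle over a segment parallel to $u$ is therefore an $I_u$-holomorphic curve.

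\begin{proof}[Proof of Theorem~\ref{thm:families}(vi)]
Fix $u$. As in \cite{ALPZ}, label the centres so that $b_j=\langle a_0-a_j,u\rangle\geq0$ for all $j$, and use the ray $a_0+su$, $s>0$, which contains no centre. For $j\geq1$, let $d_j$ be the distance from $a_j$ to the line $a_0+\R u$. If $d_j=0$, then $b_j>0$. Put
\[
r_j(s)=\begin{cases}\sqrt{(s+b_j)^2+d_j^2},&d_j>0,\\ s+b_j,&d_j=0,\end{cases}
\qquad
\psi(s)=s\prod_{j=1}^k\bigl(s+b_j+r_j(s)\bigr).
\]
The function $\psi$ is real analytic on $\R$. It maps $[0,\infty)$ onto itself with positive derivative, so it has a real-analytic inverse $S$ there, with $S(0)=0$. Along the ray, $\psi'/\psi=1/s+\sum_j1/r_j=2V$.

Over the ray we can write $\eta=\pm d\theta$, and the metric is $V\,ds^2+V^{-1}d\theta^2$. For the right sign, $z=\sqrt{\psi(s)}\,e^{i\theta}$ is a holomorphic coordinate and the K\"ahler form is $ds\wedge d\theta$. By \eqref{eq:moment}, it has the potential $\Phi(|z|^2)$, where $\Phi(x)=2\int_0^xS(v)\,dv/v$ is real analytic on $[0,\infty)$. In view of Theorem~\ref{thm:main}, it suffices to show that $S=x\Phi'/2$ is not meromorphic on $\C$.

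Suppose that it is. Then $S(\psi(s))=s$ for all $s\in\R$, by the identity theorem. If some $d_j=0$, then $\psi(-b_j)=0$, which gives $-b_j=S(0)=0$, a contradiction. So every $d_j>0$, and
\[
s+b_j+r_j=\frac{d_j^2}{r_j-s-b_j}=O(|s|^{-1})\qquad\text{as }s\to-\infty.
\]
If $k\geq2$, then $\psi(s)\to0$, so $s=S(\psi(s))\to0$ as $s\to-\infty$, which is absurd. If $k=1$, squaring $\psi/s-b_1=s+r_1$ gives
\[
\Bigl(\frac{x}{S(x)}-b_1\Bigr)^2=2x+b_1^2+d_1^2 .
\]
This is impossible, because the square of a meromorphic function has no simple zero.
\end{proof}

\end{document}
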